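\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Rey}{{\rm Re}}

\begin{document}
\title{Proof of drag reduction by polymers, of its onset and of its saturation,\\
in duct flow with fast stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-dimensional FENE-P equations with stress diffusion are analyzed for
pressure-driven flow in a no-slip duct, without truncation or turbulence closure.
For any positive diffusivity, the time-filtered cross-stream velocity of every
solution obeys a bound that vanishes at large relaxation time and concentration.
For fast diffusion the drag itself is controlled. Below a concentration-independent
threshold the flow is Newtonian. For long relaxation times, and concentrations above
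an explicit value, the throughput of every solution is as close as desired to the
laminar throughput of the neat solvent, which cannot be exceeded. This holds at any
given Reynolds number and for arbitrarily small polymer viscosity.
\end{abstract}
\maketitle

A trace of dissolved polymer can greatly increase the flow rate of a turbulent
liquid under a given pressure drop. The effect has an onset, grows with the
concentration, and saturates at the Maximum Drag Reduction (MDR) asymptote
\cite{Virk,Lumley}. Benzi, Ching, Horesh and Procaccia \cite{BCHP} reproduced these
features by simulating a shell model. They explained the onset by comparing scales,
and the saturation by a rescaling that removes the concentration from the equations
when it is large. That argument determines neither the size nor the sign of the
change in drag, and the FENE-P equations between walls were left for future work.
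Later theories obtain the MDR velocity profile from closures of the mean balance
equations \cite{LPPT,PLB}; see also \cite{Xi}. Experiments and simulations have
since shown that polymers can remove the turbulence altogether, before a separate
elastic instability appears \cite{Choueiri,Lopez}. The rigorous results known to us
concern laminar solutions \cite{Malik}, energy stability and upper bounds on
dissipation \cite{DES,Binns,Diss}, or polymers grafted to the wall \cite{Drivas}.
None shows that dissolved polymers lower the drag of a turbulent flow. In this
Letter we prove that they do, for all solutions of the FENE-P equations in a duct,
provided that the polymer stress diffuses fast enough. We also bracket the onset and
find the value at which the drag saturates.

We begin with the quantity to be estimated. The duct has a rectangular section and
is periodic in the streamwise coordinate $x_1$. Lengths are measured in units of its
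width. Velocities are measured in units of the bulk velocity that the neat solvent
would have in laminar flow under the same pressure gradient. The solvent viscosity
is then $\nu=1/\Rey$, and we take $\Rey\ge1$. An overbar denotes a volume average,
and $(\cdot,\cdot)$ and $\|\cdot\|$ are the corresponding $L^2$ product and norm.
The laminar profile $w(x_2,x_3)$ vanishes on the walls and satisfies
$-\Delta w=\gamma$, where the constant $\gamma$ is fixed by $\bar w=1$. Its gradient
is bounded. The driving pressure gradient is $\gamma\nu$, and $\lambda$ is the lowest
Dirichlet eigenvalue of the section. The throughput $U$ is any limit point of the
time average of $\bar u_1$ over $(0,T)$ as $T\to\infty$. At fixed pressure drop the
drag coefficient is
\begin{equation}
f=f_{\rm lam}/U^2 .
\end{equation}
Newtonian duct turbulence has $U<1$ \cite{Duct}, and drag reduction means raising
$U$.

Let $R$ be the conformation tensor, normalized by the squared maximal extension. With
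$(\nabla u)_{ij}=\partial_ju_i$ and $D_t=\partial_t+u\cdot\nabla$, the equations are
\begin{align}
D_tu&=-\nabla p+\nu\Delta u+E\,\nabla\cdot(PR)+\gamma\nu e_1,
\qquad \nabla\cdot u=0, \label{u}\\
D_tR&=\nabla u\,R+R\,\nabla u^T-\frac{PR-\rho I}{\tau}+\kappa\Delta R,
\qquad P=\frac1{1-\tr R}. \label{R}
\end{align}
Here $\tau$ is the relaxation time, $0<\rho\le1/3$ is the squared ratio of
equilibrium to maximal extension, and $E=c\nu/(\rho\tau)$. As in \cite{BCHP}, the
concentration $c$ is the ratio of polymer to solvent viscosity. The diffusivity
$\kappa>0$ represents center-of-mass diffusion \cite{ElKareh}. It is often added in
simulations \cite{SB}, and it is the counterpart of $\nu_B$ in the shell model.

On the walls $u=0$ and the polymers are reflected specularly. This means that on a
wall with normal $e_j$ the components $R_{jk}$, $k\ne j$, vanish, and the others have
zero normal derivative. Mirror reflection in the walls then extends $u$ and $R$ to a
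periodic box, on which $u$ is solenoidal and (\ref{R}) holds. All Fourier series refer
to this box. For $j=2,3$ the component $u_j$ is odd in $x_j$. Every off-diagonal
component of $R$ or of $\ln R$ is odd in some coordinate, and so has zero mean. We
write $u_\perp=(u_2,u_3)$.

No regularity of the turbulence will be assumed. By a solution we mean a global weak
solution of (\ref{u}), (\ref{R}) with $R>0$ and $\tr R<1$ almost everywhere, such that
locally in time $u\in L^\infty L^2\cap L^2H^1$, $R\in L^2H^2$,
$\partial_tR\in L^1L^2$ and $P\in L^2L^2$, and such that
\begin{equation}
\frac{d}{dt}\Big[\frac{\|u\|^2}{2}+\frac E2\,\overline{\ln P}\Big]
+\nu\|\nabla u\|^2+\frac{E\kappa}{2}\|\nabla\ln P\|^2
+\frac{E}{2\tau}\,\overline{P(P-1-3\rho)}\le\gamma\nu\,\bar u_1 . \label{en}
\end{equation}
This is meant in integrated form, from $t=0$ and from almost every later time. Smooth
solutions satisfy it with equality. Initially $u$ has finite energy and $R$ is smooth,
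with $R>0$ and $\tr R<1$.

Such solutions exist by Leray's construction \cite{Temam}. Project (\ref{u}) on
finitely many smooth solenoidal fields and keep (\ref{R}). The maximum principle
preserves $R>0$ and $\tr R<1$, and (\ref{en}) holds with equality. Multiplying
(\ref{R}) by $\Delta R$ and using
$\|\nabla R\|_{L^4}^2\le C\|R\|_{L^\infty}\|\Delta R\|$ bounds $R$ in
$L^\infty H^1\cap L^2H^2$, and hence $\partial_tR$ in $L^{4/3}L^2$. Along a
subsequence $u$ and $R$ converge strongly in $L^2$, and $P$, which is bounded in
$L^2$, converges in $L^1$. Equation (\ref{fisher}) below keeps the limit positive,
and (\ref{en}) survives by lower semicontinuity.

The results are expressed through three combinations of the parameters,
\begin{equation}
\theta=\frac{\tau}{\kappa},\qquad c_*=2\gamma\rho\tau^2,\qquad
P_c=2+\sqrt{c_*/c}.
\end{equation}
We denote by $\av{\cdot}$ the upper limit of long-time averages, and by $C$ constants
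that depend only on the shape and period of the duct. Two statements hold for all
values of the parameters.

(i) {\em Every solution has $0\le U\le1$ and $\av{\bar P}\le P_c$.}

(ii) {\em For every solution, the filtered velocity
$v(t)=\kappa\int_t^{t+1/\kappa}u\,ds$ satisfies}
\begin{equation}
\av{\|v_\perp\|}\le C\Big(1+\frac1\kappa\Big)^{1/3}\eta^{1/6},\qquad
\eta\equiv\frac{\av{\bar P}}{\theta}\le
\kappa\Big(\frac2\tau+\sqrt{\frac{2\gamma\rho}{c}}\Big). \label{cross}
\end{equation}

The other two concern fast diffusion. We fix $\Rey$, $\theta$ and $c/c_*$, and take
$\kappa$ large. The concentration may be anywhere in $0<c\le1$, with the extensibility
set by $\rho=c_*/(2\gamma\tau^2)$. Both statements are uniform in $c$ and in the
solution.

(iii) {\em Onset. If $\theta<\theta_0=\lambda/(2\gamma)$, the polymers stay coiled:
$\av{\tr\bar R}\to0$ as $\kappa\to\infty$. The flow is then Newtonian. Precisely, for
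each $T$, the $L^2$ distance on $(t,t+T)$ from $u$ to the Leray solutions for the neat
solvent tends to zero in the mean over $t$. Conversely, for any $\theta$, the polymers
can stay coiled only if $\limsup_{\kappa\to\infty}\av{\|u_\perp\|}\le C\theta^{-1/6}$.}

(iv) {\em Saturation. For $\theta\ge2$ there is $\kappa_0$, depending on $\Rey$,
$\theta$, $c/c_*$ and the duct, such that for $\kappa\ge\kappa_0$ every solution
satisfies}
\begin{equation}
1-C\,\Rey^8\;\frac{2+\sqrt{c_*/c}}{\ln\theta}\;\le\;U\;\le\;1 . \label{main}
\end{equation}

By (iii), the onset for Newtonian turbulence with mean cross-stream intensity $q$ lies
between $\theta_0$ and $(C/q)^6$. Neither bound contains the concentration. The main
result is (iv). Given any Newtonian state with $U<1$, at any Reynolds number, it
provides an arbitrarily dilute polymer solution all of whose flows have lower drag.
For $c\ge c_*$ the numerator in (\ref{main}) is at most 3, so the concentration drops
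out. As $\theta$ grows the drag tends to $f_{\rm lam}$, which is independent of the
polymer and, by (i), is the lowest possible.

We now derive these statements in turn. Points (i) and (ii) rest on the equation for
$\Psi=\ln R$, introduced for numerical purposes in \cite{FK}; see also
\cite{Knechtges}. The derivative of the logarithm is
$X\mapsto\int_0^\infty(R+s)^{-1}X(R+s)^{-1}ds$. In an eigenbasis of $R$, with
eigenvalues $r_a$, it multiplies $X_{ab}$ by $(\ln r_a-\ln r_b)/(r_a-r_b)$. This
factor is at most $(r_ar_b)^{-1/2}$, so that
\begin{equation}
|\nabla\Psi|^2\le J\equiv\sum_l\tr\big(R^{-1}\partial_lR\big)^2 . \label{J}
\end{equation}
Let $S$ and $W$ be the symmetric and antisymmetric parts of $\nabla u$. Put
${\rm ad}_\Psi X=[\Psi,X]$ and $g(s)=s\coth(s/2)$. Applying the derivative to
(\ref{R}) gives
\begin{align}
D_t\Psi-\kappa\Delta\Psi&=g({\rm ad}_\Psi)S+[W,\Psi]+\kappa Q
+\frac{\rho R^{-1}-PI}{\tau}, \label{psi}\\
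Q&=2\sum_l\int_0^\infty(R+s)^{-1}\partial_lR\,(R+s)^{-1}\partial_lR\,(R+s)^{-1}ds .
\nonumber
\end{align}
The matrix $Q$ is nonnegative and has trace $J$. The first two terms on the right of
(\ref{psi}) are traceless, and $\tr\Psi\le0$. Integrating the trace, we obtain the
determinant part of the usual free energy estimate \cite{Entropy},
\begin{equation}
\int_0^T\Big(\kappa\bar J+\frac\rho\tau\,\overline{\tr R^{-1}}\Big)dt
\le\frac3\tau\int_0^T\bar P\,dt-\overline{\tr\Psi}(0). \label{fisher}
\end{equation}
For weak solutions, all uses of (\ref{psi}) are made with $R+\delta I$ in place of $R$.
This changes $\rho$ to $\rho+\delta P$ and adds a term bounded by
$2\delta|(R+\delta I)^{-1}||\nabla u|$, which tends to zero in $L^1$ by dominated
convergence. We let $\delta\to0$ before $T\to\infty$.

To obtain (i), note the two relations
\begin{gather}
\gamma\bar u_1=(\nabla w,\nabla u_1)\le\sqrt\gamma\,\|\nabla u\|, \label{flux}\\
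P(P-1-3\rho)=|PR^{1/2}-\rho R^{-1/2}|^2+\rho\,(3P-\rho\tr R^{-1}). \nonumber
\end{gather}
By the second relation and (\ref{fisher}), the last term on the left of (\ref{en}) has
a nonnegative long-time mean. The mean of $\|\nabla u\|^2$ therefore lies between
$\gamma U^2$ and $\gamma U$, which gives $0\le U\le1$. Equation (\ref{en}) also gives
$\av{\overline{P(P-2)}}\le2\tau\gamma\nu/E=c_*/c$. Hence
\begin{equation}
\av{\|\nabla u\|^2}\le\gamma,\qquad \av{\|P\|^2}\le P_c^2, \label{means}
\end{equation}
and point (i) is proved.

The idea behind (ii) is that a flow with a small mean stretching rate must be very
special. This is the principle of Furstenberg's theorem on random matrix products and
of its quantitative versions \cite{Furst}. We may assume $\eta\le1$, since otherwise
(\ref{cross}) follows from (\ref{means}). Equations (\ref{J}) and (\ref{fisher}) give
$\av{\|\nabla\Psi\|^2}\le3\eta/\kappa^2$. The off-diagonal part $\Psi^o$ of $\Psi$ has
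zero mean, so $\|\Psi^o\|\le C\|\nabla\Psi\|$.

If $\Psi$ were diagonal, the $jj$ entry of $g({\rm ad}_\Psi)S+[W,\Psi]$ would be
exactly $2\partial_ju_j$ (no summation). In general the error is at most
$C|\Psi^o||\nabla u|$. Indeed $|g'|\le1$, and for symmetric operators $X,Y$ an
expansion in their two eigenbases gives $|g(X)-g(Y)|\le|X-Y|$ in the Hilbert--Schmidt
norm. Thus
\begin{equation}
2\partial_ju_j=(\partial_t-\kappa\Delta)\Psi_{jj}+r_j,\qquad
\|r_j\|_{L^1}\le C\|\nabla u\|\|\nabla\Psi\|+\kappa\bar J
+\frac{\rho\,\overline{\tr R^{-1}}+\bar P}{\tau}. \label{diag}
\end{equation}
By (\ref{fisher}) and (\ref{means}), $\av{\|r_j\|_{L^1}}\le C\sqrt\eta/\kappa$. Remove
the spatial mean from (\ref{diag}), apply the time filter, and use $L^1\subset H^{-2}$.
The time derivative and the Laplacian each contribute at most
$C\kappa\av{\|\nabla\Psi\|}$. Therefore
\begin{equation}
\av{\|\partial_jv_j\|_{H^{-2}}}\le C(1+1/\kappa)\sqrt\eta .
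\end{equation}
For $j=2,3$ the function $v_j$ has no Fourier modes with $k_j=0$, so the same bound
holds for $\av{\|v_j\|_{H^{-2}}}$. The interpolation
$\|v_j\|\le C\|v_j\|_{H^{-2}}^{1/3}\|\nabla v_j\|^{2/3}$, H\"older's inequality and
(\ref{means}) now give point (ii).

Suppressing the cross flow is not enough to reduce the drag, because the polymer stress
can carry momentum to the wall in its place. To control this stress we turn to fast
diffusion. Define
\begin{equation}
m=\frac E\kappa=2\gamma\nu\theta\,\frac{c}{c_*},\qquad A=\bar R,\qquad
P_A=\frac1{1-\tr A},\qquad Z=\kappa(R-A),\qquad B=mA .
\end{equation}
The matrices $A(t)$ and $B(t)$ are diagonal. As $\kappa\to\infty$, $m$ is fixed and
$\rho\to0$. From now on $\kappa$ is large, and $K$ denotes constants that may depend on
$\nu$, $\theta$, $m$ and the duct, but not on $\kappa$, $c$ or the solution. Since
$P-P_A=PP_A\tr Z/\kappa$, we have exactly
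\begin{gather}
E\,\nabla\cdot(PR)=m\,\nabla\cdot\big[P(Z+P_AA\tr Z)\big], \label{force}\\
\kappa^{-1}D_tZ-\Delta Z=\big[\nabla u\,R+R\,\nabla u^T-PR/\tau\big]^0, \label{Z}\\
\kappa\,\frac{dA}{dt}=\overline{\nabla u\,Z+Z\,\nabla u^T}
-\frac{\overline{PR}-\rho I}{\theta}, \label{A}
\end{gather}
where $[\cdot]^0$ removes the spatial mean.

We first need bounds that are uniform in $\kappa$. Let ${\cal H}$ be the bracket in
(\ref{en}). Using (\ref{flux}), $P(P-2)\ge\ln P-2$ and $\nu\lambda\ge1/\tau$, we find
$d{\cal H}/dt+{\cal H}/\tau\le\gamma\nu/2+m/\theta$. Jensen's inequality gives
$\ln P_A\le\overline{\ln P}\le2{\cal H}/(\kappa m)$. After a transient, which we
discard,
\begin{equation}
P_A\le P_1\equiv\exp(3+\gamma\nu\theta/m).
\end{equation}
Next we subtract from ${\cal H}$ the energy stored in the mean conformation, setting
${\cal E}={\cal H}-\frac12\kappa m\ln P_A\ge\frac12\|u\|^2$. By (\ref{en}) and the
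trace of (\ref{A}),
\begin{equation}
\frac{d{\cal E}}{dt}+\nu\|\nabla u\|^2+\frac m2\|P\nabla\tr Z\|^2+mP_A(Z,\nabla u)
+\frac{m}{4\theta}\big(\|P-P_A\|^2-9\rho^2\big)\le\gamma\nu\,\bar u_1 . \label{fast}
\end{equation}
Here we used $\bar P\ge P_A\ge1$ to bound $\overline{(P-P_A)(P-1-3\rho)}$ from below by
$\|P-P_A\|^2-3\rho\|P-P_A\|$. Since $|R|\le1$, multiplying (\ref{Z}) by $Z$ gives
\begin{equation}
\frac1\kappa\frac{d}{dt}\|Z\|^2+\|\nabla Z\|^2
\le C\big(\|\nabla u\|^2+\|P\|^2/\tau^2\big). \label{Zen}
\end{equation}
Put $F={\cal E}+\nu\|Z\|^2/(4C\kappa)$, with the constant of (\ref{Zen}). Combining the
last two inequalities with $|(Z,\nabla u)|\le C\|\nabla Z\|\|u\|$, we obtain
\begin{equation}
\frac{dF}{dt}+\frac1K\big(\|\nabla u\|^2+\|\nabla Z\|^2+\|P\nabla\tr Z\|^2+\|P\|^2\big)
\le K(1+F). \label{F}
\end{equation}
Moreover, $\ln(P/P_A)\le P/P_A-1=P\tr Z/\kappa$, so that
\begin{equation}
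0\le{\cal E}-\tfrac12\|u\|^2\le\tfrac m2\,\overline{P\tr Z}
=\tfrac m2\,\overline{(P-P_A)\tr Z}. \label{gap}
\end{equation}
Equations (\ref{means}), (\ref{Zen}) and (\ref{gap}) show that $\av F<H$ for a constant
$H\ge\gamma/\lambda$ of type $K$. Call a time {\em good} if $F\le H$ at that time and
(\ref{en}) holds from it. Every solution has arbitrarily late good times.

Consider now any sequence of solutions with $\kappa\to\infty$, each observed on a window
$(0,T)$ that starts at a good time. By (\ref{F}), $F$ and the time integrals of the four
squared norms in (\ref{F}) are bounded. In particular $\sup_t\|Z\|^2=O(\kappa)$. The
singularity of the Peterlin function is harmless, in the sense that
\begin{equation}
P-P_A\to0,\qquad (P-P_A)Z\to0\qquad\text{in $L^1$ of space and time}. \label{sing}
\end{equation}
The first limit follows from $|P-P_A|\le KP|Z|/\kappa$. For the second, where
$P\le2P_1$ the product is at most $K|Z|^2/\kappa$. Where $P>2P_1$ we have
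$\tr Z\ge\kappa/(2P_1)$, and the Sobolev inequality gives
\begin{equation}
\iint_{P>2P_1}|Z|^2\le K\kappa^{-4/3}\iint|Z|^{10/3}
\le K\kappa^{-4/3}\sup_t\|Z\|^{4/3}\int_0^T\|\nabla Z\|^2dt=O(\kappa^{-2/3}).
\end{equation}
Since $P$ is bounded in $L^2$, this proves (\ref{sing}).

By (\ref{u}) and (\ref{force}), $\partial_tu$ is bounded in $L^1$ in time, with values
in the dual of the solenoidal no-slip $H^3$ fields. The Aubin--Lions--Simon lemma
\cite{Simon} gives a subsequence along which $u$ converges strongly in $L^2L^2$, while
$u$ and $Z$ converge weakly in $L^2H^1$. By (\ref{A}), $A$ converges uniformly to a
constant matrix. Equation (\ref{Z}) becomes $-\Delta Z=\nabla u\,A+A\,\nabla u^T$, that
is, $\hat Z=i(\hat u\otimes Ak+Ak\otimes\hat u)/|k|^2$. Inserting this in
(\ref{force}), we find that the limit velocity satisfies
\begin{align}
\frac d{dt}(u,\phi)&-(u\otimes u,\nabla\phi)+\nu(\nabla u,\nabla\phi)+b(u,\phi)
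=\gamma\nu\,\bar\phi_1, \label{frozen}\\
b(u,\phi)&=\sum_{k\ne0}\frac{1}{|k|^2}\Big[P_A\,(k\cdot Bk)\,\hat u\cdot\hat\phi^*
+\frac{2P_A^2}{m}(k\cdot B\hat u)(k\cdot B\hat\phi)^*\Big], \nonumber
\end{align}
for all solenoidal no-slip fields $\phi$. This is the Navier--Stokes equation with a
bounded, symmetric, nonnegative friction. Its first term has the form of the Joule
damping of a conducting fluid \cite{Moffatt}, in line with the known analogy between
polymers and magnetic fields \cite{OP}.

The energy inequality also passes to the limit. By (\ref{gap}) and (\ref{sing}), both
${\cal E}$ and $F$ converge to $\frac12\|u\|^2$ in $L^1(0,T)$. The time integral of
$(Z,\nabla u)=-(\nabla\cdot Z,u)$ converges, as a product of a weakly and a strongly
convergent factor. The field $\min(P,P_A)\nabla\tr Z$ converges weakly to
$P_A\nabla\tr Z$. In the limit $\frac m2P_A^2\|\nabla\tr Z\|^2+mP_A(Z,\nabla u)$ equals
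$b(u,u)$. Lower semicontinuity in (\ref{fast}) therefore gives
\begin{equation}
\frac12\frac{d}{dt}\|u\|^2+\nu\|\nabla u\|^2+b(u,u)\le\gamma\nu\,\bar u_1,\qquad
\tfrac12\|u(0^+)\|^2\le H, \label{frozenen}
\end{equation}
where the initial bound comes from (\ref{F}). We call a solution of (\ref{frozen}) and
(\ref{frozenen}), with constant $B$ and $P_A\le P_1$, a {\em frozen flow}. By
(\ref{flux}), every frozen flow obeys
\begin{equation}
\|u(t)\|^2\le\gamma/\lambda+2He^{-\nu\lambda t},\qquad
\int_0^t\|\nabla u\|^2ds\le\gamma t+2H/\nu . \label{ball}
\end{equation}
The same convergences show that the time integral of $m$ times the $ii$ entry of the
right side of (\ref{A}) tends to that of $\pi_i-P_AB_i/\theta$, where
\begin{equation}
\pi_i=2\sum_jB_j\,\Gamma_j(u_i),\qquad
\Gamma_j(\phi)=\sum_{k\ne0}\frac{k_j^2}{|k|^2}\,|\hat\phi|^2 . \label{pi}
\end{equation}

These statements on finite windows extend to long-time averages. For large $T$,
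(\ref{ball}) gives $\frac12\|u\|^2\le3H/4$ on $(T-1,T)$. Since $F\to\frac12\|u\|^2$,
for all sufficiently large $\kappa$ every good time is followed by another after a
delay between $T-1$ and $T$. Otherwise a sequence of exceptional windows would
contradict the convergence just proved. The whole late history of a solution is thus a
chain of windows starting at good times, and $\|u\|\le K$ on it.

Take any sequence of solutions with $\kappa\to\infty$, and for each of them any sequence
of averaging times tending to infinity. Let $\Phi(B,u)$ be continuous in $B$ and in
$u\in L^2$, and bounded on bounded sets. Denote by $\dav\Phi$ the limit of its time
average, first along the averaging times and then along $\kappa$. We take both limits
along fixed ultrafilters, so that $\dav\cdot$ is linear and positive. It suffices to
prove (iii) and (iv) for every such functional. As in the averaging theory of
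\cite{Artstein}, it obeys two rules.

(a) If the average of $\Phi$ over $(0,T)$ is at most $o(1)$ as $T\to\infty$, uniformly
over frozen flows, then $\dav\Phi\le0$. Indeed, by compactness, the supremum of the
average of $\Phi$ over the windows of the chain is asymptotically no larger than its
supremum over frozen flows. One then lets $T\to\infty$.

(b) For every $C^1$ function $V(B)$,
\begin{equation}
\sum_i\dav{(\partial V/\partial B_i)(\pi_i-P_AB_i/\theta)}=0. \label{stat}
\end{equation}
Indeed, $V$ is bounded, so $\kappa\,dV/dt$ has zero long-time mean at each $\kappa$. Its
integral over a window differs from that of the expression in (\ref{stat}) by an amount
that tends to zero, uniformly over the windows by compactness.

The filter in (ii) has width $1/\kappa$, so strong convergence on the windows also
removes it. Together with (i), (ii), (\ref{sing}) and (\ref{ball}), this gives
\begin{equation}
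\dav{P_A}\le P_c,\qquad \dav{\|u_\perp\|}\le C(P_c/\theta)^{1/6},\qquad
\dav{(\|u\|^2-\gamma/\lambda)_+}=0. \label{three}
\end{equation}
We shall use the abbreviations
\begin{equation}
n=\tr B,\qquad \alpha=B_2+B_3,\qquad \pi_0=\pi_1+\pi_2+\pi_3,\qquad
\pi_\perp=\pi_2+\pi_3 .
\end{equation}

Point (iii) now follows. Take $V=n$ in (\ref{stat}). Since $P_A\ge1$ and
$\pi_0\le2n\|u\|^2$,
\begin{equation}
\dav n\le\dav{P_An}=\theta\dav{\pi_0}\le(2\theta\gamma/\lambda)\dav n .
\end{equation}
For $\theta<\theta_0$ this forces $\dav n=0$, whatever the value of $m$. Thus $n$ is
small outside a vanishing fraction of the time. On windows where $n\to0$ the limit
(\ref{frozen}) has $b=0$ and is the Navier--Stokes equation. Every late interval of
given length lies in a window of bounded length starting at a good time, which proves
the statement about the distance. Conversely, if the polymers stay coiled then
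$\av{\bar P}\to1$ by (\ref{sing}). Hence $\eta\to1/\theta$ in (\ref{cross}), and
removing the filter gives the last part of (iii).

For point (iv) we need two properties of frozen flows. Both use the inequality
\begin{equation}
\|\phi\|^2\le C\,\Gamma_j(\phi)^{1/4}\|\nabla\phi\|^{3/2}. \label{coer}
\end{equation}
It holds for $j=2,3$ if $\phi$ vanishes on the walls, and for $j=1$ if $\phi$ has zero
average along $x_1$. To prove it, let $\phi'$ be $\phi$ minus its average along $x_j$.
Then $\|\phi'\|^2\le C\sum|k_j||\hat\phi|^2\le C\Gamma_j^{1/2}\|\nabla\phi\|$. For
$j=1$ the average vanishes. For $j=2,3$ it equals the wall value of $-\phi'$, whose
mean square is at most $C\|\phi'\|\|\partial_j\phi\|$. In all cases
$\|\phi\|^2\le C\|\phi'\|\|\nabla\phi\|$, and (\ref{coer}) follows.

The first property is that a large stretch extinguishes the cross flow. {\em There is
$n_*=C\,\Rey^7\ge1$ such that every frozen flow with $n\ge n_*$ has}
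\begin{equation}
\int_0^T\|u_\perp\|^2dt\le K\quad\text{for all }T. \label{taut}
\end{equation}
The argument adapts that of Gallet and Doering for flow in a strong imposed magnetic
field \cite{GD}. Write $u=\tilde u+u'$, where $\tilde u$ is the average along $x_1$, and
let $\sigma$ be the average of $u'\otimes u'$ along $x_1$. Ladyzhenskaya's inequality on
each section gives $\|\sigma\|\le C\|u'\|\|\nabla u'\|$. Because $B$ is diagonal, $b$
does not couple the three fields $\tilde u_1e_1$, $\tilde u_\perp$ and $u'$. The first
two solve two-dimensional equations with forcing in $L^2H^{-1}$, so each satisfies its
energy equality \cite{Temam}. Subtracting these from (\ref{frozenen}) leaves
\begin{equation}
\frac12\frac d{dt}\|u'\|^2+\nu\|\nabla u'\|^2+b(u',u')\le-(\sigma,\nabla\tilde u)
\le\frac\nu2\|\nabla u'\|^2+\frac C\nu\|\nabla u\|^2\|u'\|^2 .
\end{equation}
Some $B_j$ is at least $n/3$, and then $b(u',u')\ge n\Gamma_j(u')/3$. By (\ref{coer})
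and Young's inequality,
\begin{equation}
\frac d{dt}\|u'\|^2\le
\Big(\frac C\nu\|\nabla u\|^2-\frac{\nu^{3/4}n^{1/4}}{C}\Big)\|u'\|^2 .
\end{equation}
In view of (\ref{ball}), $\|u'\|$ decays exponentially once $n\ge C\nu^{-7}$. It follows
that $\int_0^T\|\sigma\|^2dt\le K$. The pressure gradient does no work on
$\tilde u_\perp$, so
$\frac d{dt}\|\tilde u_\perp\|^2+\nu\|\nabla\tilde u_\perp\|^2\le\|\sigma\|^2/\nu$. This
proves (\ref{taut}).

The second property is that at moderate stretch the shear cannot disappear. {\em If
$m\ge4n_*$, every frozen flow with $n\le2n_*$ has}
\begin{equation}
\frac1T\int_0^T\pi_0\,dt\ge2\Gamma_0\,\alpha-o(1),\qquad \Gamma_0=\Rey^{-64}/C,
\label{slack}
\end{equation}
{\em uniformly as $T\to\infty$.} To see this, put $\phi=we_1$ in (\ref{frozen}):
\begin{equation}
\gamma\nu(1-\bar u_1)=\frac d{dt}(u_1,w)+b(u,we_1)-(u_1u_\perp,\nabla w),\qquad
|b(u,we_1)|\le CP_A\alpha\|u\| . \label{mom}
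\end{equation}
The streamwise stretch $B_1$ does not enter the last bound, since $w$ is independent of
$x_1$. Under the present assumptions $P_A=(1-n/m)^{-1}\le2$. Averaging (\ref{mom}) and
using (\ref{ball}), we find that the time average of $\|u\|^2$ is at least
$(\nu/Cn_*)^2-o(1)$. Then (\ref{coer}), H\"older's inequality and (\ref{ball}) show
that the averages of $\Gamma_2(u)$ and $\Gamma_3(u)$ are at least
$(\nu/Cn_*)^8-o(1)$. Since $\pi_0=2\sum_jB_j\Gamma_j(u)$, this is (\ref{slack}).

Equation (\ref{mom}) shows that the remaining task is to bound the transverse stress
$P_A\alpha$. We may assume $\ln\theta\ge C\,\Rey^8P_c$ with $C$ large, because
otherwise (\ref{main}) follows from (i). This assumption ensures that
\begin{equation}
m\ge2\gamma\nu\theta/P_c^2\ge4n_*,\qquad \Gamma_0\sqrt\theta\ge4n_* . \label{large}
\end{equation}
Choose a nondecreasing $C^1$ function $h(\alpha)$ that vanishes for
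$\alpha\le\theta^{-1/2}$, equals 1 for $\alpha\ge\theta^{-1/4}$, and satisfies
$\alpha h'\le5/\ln\theta$. Choose a continuous function $\zeta(n)\in[0,1]$ that equals 1
for $n\le n_*$ and vanishes for $n\ge2n_*$. Put $\chi(n)=\int_n^\infty\zeta\le2n_*$. We
apply (\ref{stat}) three times.

First, $V=h$ gives
\begin{equation}
\dav{h'\pi_\perp}=\frac{\dav{\alpha h'P_A}}{\theta}\le\frac{5P_c}{\theta\ln\theta}.
\end{equation}
Second, $V=h\chi$ gives
\begin{equation}
\dav{h\zeta\,(\pi_0-P_An/\theta)}=\dav{\chi h'\,(\pi_\perp-P_A\alpha/\theta)}
\le\frac{10n_*P_c}{\theta\ln\theta}. \label{second}
\end{equation}
Wherever $h\zeta\ne0$, (\ref{large}) implies $P_An/\theta\le4n_*/\theta\le\Gamma_0\alpha$.
Rule (a) and (\ref{slack}) give $\dav{h\zeta\pi_0}\ge2\Gamma_0\dav{h\zeta\alpha}$. The
left side of (\ref{second}) is therefore at least $\frac12\dav{h\zeta\pi_0}$.

Third, take $V=\int_0^\alpha h$. Since $\pi_\perp\le2n\|u_\perp\|^2$, rule (a) and
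(\ref{taut}) give $\dav{(1-\zeta)\pi_\perp}=0$. Using also $\pi_\perp\le\pi_0$, we find
\begin{equation}
\dav{hP_A\alpha}=\theta\dav{h\pi_\perp}=\theta\dav{h\zeta\pi_\perp}
\le\theta\dav{h\zeta\pi_0}\le\frac{20n_*P_c}{\ln\theta}.
\end{equation}
The complementary part obeys $\dav{(1-h)P_A\alpha}\le P_c\theta^{-1/4}$. Finally, apply
rule (a) to (\ref{mom}) and use (\ref{three}):
\begin{equation}
\gamma\nu\big(1-\dav{\bar u_1}\big)\le C\dav{P_A\alpha}+C\dav{\|u_\perp\|}
\le C\Big[\frac{n_*P_c}{\ln\theta}+\frac{P_c}{\theta^{1/4}}
+\Big(\frac{P_c}{\theta}\Big)^{1/6}\Big]\le\frac{Cn_*P_c}{\ln\theta}.
\end{equation}
With $n_*/\nu=C\,\Rey^8$, this bounds $1-U$ in the limit along every sequence of
solutions with $\kappa\to\infty$. After doubling $C$, the bound holds for all solutions
once $\kappa$ exceeds some $\kappa_0$. This completes the proof of point (iv).

The last step has a simple interpretation. The shear converts any transverse stretch
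into streamwise tension. Enough tension switches off the turbulence, which is the only
source of transverse stretch. The turbulence cannot return until that stretch has
decayed by a power of $\theta$, and this takes of order $\ln\theta$ relaxation times.
Meanwhile the polymers lie along the stream, where they stabilize the flow without
carrying momentum to the wall.

To summarize, drag reduction, an onset bracketed independently of the concentration,
and saturation at a polymer-independent drag have been derived from the
three-dimensional FENE-P equations with no-slip walls, for all solutions and at any
given Reynolds number. The limits of the result should be kept in view. Statements
(iii) and (iv) require a diffusivity far larger than in experiments or usual
simulations, where diffusion is already known to alter the dynamics \cite{Gupta}. The
threshold $\kappa_0$ is not explicit, and (\ref{main}) is informative only for very
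large $\theta$. The proof uses the specular wall condition and a fixed streamwise
period. The asymptote found here is the laminar law, as in the relaminarized states of
\cite{Choueiri,Lopez}; we have not derived Virk's logarithmic law. Since (ii) holds for
every $\kappa>0$, the natural open question is whether the saturation (iv) does too.

\end{document}
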